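\documentclass[acmsmall,nonacm]{acmart}
\usepackage[appendix=append,bibliography=common]{apxproof}
\usepackage{enumerate,stmaryrd}

\newtheoremrep{theorem}{Theorem}[section]
\newtheoremrep{lemma}[theorem]{Lemma}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\DD{\mathcal{D}}
\newcommand\MM{\mathcal{M}}
\newcommand\TT{\mathcal{T}}
\newcommand\RR{\mathcal{R}}
\newcommand\KK{\mathcal{K}}
\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\val[1]{\langle#1\rangle}
\newcommand\amp{\mathbin{\&}}
\newcommand\cmp{\mathbin{;}}
\newcommand\skp{\mathsf{skip}}
\newcommand\fail{\mathsf{fail}}
\newcommand\fix[2]{\mathsf{fix}\,#1\,.\,#2}
\newcommand\Var{\mathsf{Var}}
\newcommand\Exp{\mathsf{Exp}}
\newcommand\id{\mathsf{id}}
\newcommand\mass{\mathsf{mass}}
\newcommand\del\partial
\newcommand\eps\varepsilon
\newcommand\half{\tfrac12}
\newcommand\oA{\mathsf{A}}
\newcommand\oC{\mathsf{C}}
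\newcommand\oG{\mathsf{G}}
\newcommand\oH{\mathsf{H}}
\newcommand\oJ{\mathsf{J}}
\newcommand\oP{\mathsf{P}}
\newcommand\oQ{\mathsf{Q}}
\newcommand\oT{\mathsf{T}}
\newcommand\oU{\mathsf{U}}
\newcommand\oV{\mathsf{V}}
\newcommand\oW{\mathsf{W}}
\newcommand\oX{\mathsf{X}}
\newcommand\oY{\mathsf{Y}}
\newcommand\oZ{\mathsf{Z}}

\begin{document}

\title{A Kleene Theorem with Complete Axioms for Probability and Angelic Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ong, Ma, and Kozen proved a Kleene theorem for automata and expressions with probability and angelic nondeterminism, and asked whether their axioms are complete. We show that the axioms are incomplete over every nonempty alphabet, and that they become complete when the two choice operators are made cancellative. This strengthens the Kleene theorem to a bijection between expressions modulo provable equality and automata modulo equivalence. We also show that two expressions with $n$ letter occurrences are equivalent if they agree on strings of length at most $n$, which places equivalence in PSPACE.
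\end{abstract}

\maketitle

\section{Introduction}

A Kleene theorem says that expressions and automata describe the same behaviors. For equational reasoning one wants more: two expressions should be \emph{provably} equal exactly when their automata are equivalent. Ong, Ma, and Kozen \cite{OMK} established the first statement for a calculus that combines probabilistic choice ($\oplus_r$) with angelic nondeterminism ($\amp$), interpreted by distributions over multisets of strings. They gave sound axioms and left their completeness open.

In this paper, we answer that question and prove the stronger form of the Kleene theorem. The axioms of \cite{OMK} are incomplete, already for closed expressions over one letter. They become complete, for open as well as closed expressions and over any finite alphabet, on adding the \emph{cancellation laws}
\begin{align}
e\oplus_r g=f\oplus_r g\ &\Rightarrow\ e=f\quad(0<r<1), &
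e\amp g=f\amp g\ &\Rightarrow\ e=f.\label{eq:cancel}
\end{align}

The difficulty is that the calculus cannot subtract. The natural reason for two automata to be equivalent is that certain differences of behaviors satisfy a homogeneous linear recurrence. Its coefficients may be negative or large, whereas the fixpoint rule applies only to equations whose coefficients are probabilities. We bridge this gap by branching. An agent that spawns $N$ copies of itself magnifies a small difference $N$ times, at the price of an extra factor contributed by the other copies. Cancellation removes that factor.

Without cancellation the gap cannot be bridged. A derivation induces, for each possible prefix of the output, a sequence of rewriting steps, and the use of a given kind of step is a finite-state property of the prefix. We construct a valid equation that needs a certain kind of step when one block of the prefix is twice as long as another, and forbids it when the blocks are equally long.

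\subsection{Related Work}

The closest work after \cite{OMK} is the decision procedure of Ong and Kozen \cite{OK}. They observed that $\amp$ makes the signed measures into a commutative algebra, presented automata by polynomials, and reduced equivalence to ideal membership. We adopt this point of view. Their procedure terminates by the Hilbert basis theorem, as does the one for polynomial automata \cite{BDSW}. We know of no earlier complexity bound for it, and of no earlier completeness or incompleteness result for this calculus. Our bound on string length adapts a dimension argument from polynomial control theory \cite{Sontag}.

Completeness proofs by unique solution of equations go back to Salomaa \cite{Salomaa} and Milner \cite{Milner}. The method succeeds for weighted automata over Noetherian semirings \cite{BMS} and, with no cancellation law, for probabilistic regular expressions \cite{RS}. The latter result uses the theory of proper functors \cite{Milius,SW}. In those settings the transitions are linear, while ours are polynomial.

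We also borrow several tools. Lemma~\ref{lem:iterative} is Beki\'c elimination \cite{Bekic}, as in \cite{OMK}. The extra factor in Lemma~\ref{lem:signed} resembles the spine decomposition of a branching process \cite{LPP}. The certificates of \S\ref{sec:certificates} are bisimulations up to congruence \cite{BP}, and the algebra built from them is modeled on the rational fixpoint of \cite{AMV}.

\subsection{Roadmap and Contributions}

\begin{itemize}
\item In \S\ref{sec:basics}, we recall the calculus and its axioms.
\item In \S\ref{sec:systems}, we carry out both directions of the Kleene theorem inside the proof system.
\item In \S\ref{sec:kleene}, we prove completeness with cancellation, together with the length bound (Theorem~\ref{thm:complete}) and the PSPACE bound (Theorem~\ref{thm:pspace}).
\item In \S\ref{sec:incomplete}, we prove incompleteness without cancellation (Theorem~\ref{thm:incomplete}).
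\item In \S\ref{sec:conclusion}, we state what remains open.
\end{itemize}
The proofs of the routine inductions in \S\ref{sec:systems} are typeset in the appendix.

\section{Basics}
\label{sec:basics}

\subsection{Measures}

Fix a finite nonempty alphabet $\Sigma$. Let $\DD$ be the set of probability measures on $\N^{\Sigma^*}$, the multisets of strings with finite multiplicities. For $\mu,\nu\in\DD$, let $\mu\amp\nu$ be the law of the sum of independent samples of $\mu$ and $\nu$. For $a\in\Sigma$, let $a(\mu)$ be the law of a sample of $\mu$ with $a$ prefixed to every string.

These operations extend linearly to the space $\MM$ of finite signed measures. This is a commutative $\R$-algebra with product $\amp$, and each $a$ is an endomorphism \cite{OK}. We write the product by juxtaposition. The unit $1$ is the point mass on the empty multiset. We write $z$ for the point mass on one copy of the empty string $\eps$.

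Let $\mu^{(k)}$ be the generating series of the multiplicities of strings of length less than $k$. This is a formal power series in the variables $z_w$, $|w|<k$, in which $\prod_w z_w^{\beta(w)}$ has coefficient
\[
\mu(\{\alpha\mid\alpha(w)=\beta(w)\text{ for all }|w|<k\}).
\]
The maps $\mu\mapsto\mu^{(k)}$ are algebra homomorphisms, and together they determine $\mu$. The series $a(\mu)^{(k+1)}$ is $\mu^{(k)}$ with each $z_w$ renamed $z_{aw}$.

\subsection{Expressions}

The set $\Exp$ of expressions, taken up to renaming of bound variables, is generated by
\[
e::=x\mid a\mid\skp\mid\fail\mid e_1\oplus_re_2\mid e_1\amp e_2\mid e_1\cmp e_2\mid\fix xe,
\]
where $x\in\Var$, $a\in\Sigma$, and $r\in[0,1]$. Define the set $U(e)$ of \emph{unguarded} symbols as follows. For $t\in\Var\cup\{\skp\}$, put $U(t)=\{t\}$. Put $U(a)=U(\fail)=\varnothing$ and $U(\fix xe)=U(e)$. For $\oplus_r$ and $\amp$, take the union. Finally, $U(e_1\cmp e_2)$ is $U(e_2)$ if $\skp\in U(e_1)$ and is empty otherwise. As in \cite{OMK}, we form $e_1\cmp e_2$ only when $e_1$ is closed, and $\fix xe$ only when $x\notin U(e)$.

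Given $\rho:\Var\to\DD$, the behavior $\sem e\rho\in\DD$ is defined in \cite{OMK}. The atoms $x,a,\skp,\fail$ denote $\rho(x),a(z),z,1$. The operators $\oplus_r$ and $\amp$ denote convex combination and product. To sample $e_1\cmp e_2$, sample $e_1$ and replace each occurrence of a string $w$ by an independent sample of $e_2$ prefixed with $w$. The expression $\fix xe$ denotes the unique $\mu$ with $\mu=\sem e\rho[\mu/x]$. An equation $e=f$ is \emph{valid} if $\sem e\rho=\sem f\rho$ for all $\rho$.

\subsection{Axioms}

Table~\ref{tab:axioms} lists the axioms of \cite{OMK}, where they are shown to be sound. We write $e\equiv_0f$ if $e=f$ follows from their well-formed instances by equational logic, including substitution and congruence for every constructor. We write $e\equiv f$ if the laws \eqref{eq:cancel} may be used as well.

\begin{table}
\caption{The axioms of \cite{OMK}}
\label{tab:axioms}
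\begin{tabular}{ll}
\toprule
$e\oplus_rf=f\oplus_{1-r}e$ & $e\amp f=f\amp e$\\
$e\oplus_1f=e$ & $e\amp(f\amp g)=(e\amp f)\amp g$\\
$e\oplus_re=e$ & $e\amp\fail=e$\\
$(e\oplus_rf)\oplus_sg=e\oplus_{rs}(f\oplus_{(s-rs)/(1-rs)}g)$ & $(e\oplus_rf)\amp g=(e\amp g)\oplus_r(f\amp g)$\\
\midrule
$\skp\cmp e=e$,\quad $e\cmp\skp=e$ & $\fail\cmp e=\fail$,\quad $e\cmp\fail=\fail$\\
$(e\oplus_rf)\cmp g=(e\cmp g)\oplus_r(f\cmp g)$ & $(e\amp f)\cmp g=(e\cmp g)\amp(f\cmp g)$\\
$a\cmp(e\oplus_rf)=(a\cmp e)\oplus_r(a\cmp f)$ & $a\cmp(e\amp f)=(a\cmp e)\amp(a\cmp f)$\\
$e\cmp(f\cmp g)=(e\cmp f)\cmp g$ & $d=e[d/x]\ \Leftrightarrow\ d=\fix xe$\\
\bottomrule
\end{tabular}
\end{table}

The laws \eqref{eq:cancel} are sound. For the first this is clear. For the second, suppose $\mu\lambda=\nu\lambda$ with $\lambda\in\DD$. Then $(\mu^{(k)}-\nu^{(k)})\lambda^{(k)}=0$ in an integral domain and $\lambda^{(k)}\ne0$. Hence $\mu^{(k)}=\nu^{(k)}$ for all $k$.

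\section{Systems of Equations}
\label{sec:systems}

A polynomial is \emph{convex} if its coefficients are nonnegative and sum to $1$. A \emph{choice algebra} is a set with operations $\oplus_r,\amp,\fail$ satisfying the upper half of Table~\ref{tab:axioms}, together with an endomorphism $a(-)$ for each $a\in\Sigma$. Convex polynomials can be evaluated in a choice algebra, reading product as $\amp$ and $1$ as $\fail$. By the axioms, evaluation is well defined and commutes with substitution.

A \emph{system} has a finite set $S$ of states, a finite set $T$ of parameters, and for each $s\in S$ a convex polynomial $P_s$ in the indeterminates $T$ and $\Sigma\cdot S=\{a\cdot s'\mid a\in\Sigma,\ s'\in S\}$. Given maps $\eta$ and $L$ from $T$ and $S$ to a choice algebra, let $P(\eta,L)$ be the value of $P$ under $t\mapsto\eta(t)$ and $a\cdot s\mapsto a(L(s))$. We call $L$ a \emph{solution} if $L(s)=P_s(\eta,L)$ for all $s$. A choice algebra is \emph{iterative} if every system has exactly one solution for each $\eta$.

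The algebra $\DD$ is iterative, by the contraction argument of \cite[\S5]{OMK}. An automaton in the normal form of \cite[\S7]{OMK} is the same thing as a system with $T=\{\skp\}$, and its behavior is the solution in $\DD$ for $\eta(\skp)=z$; see \cite{OK}. We give each automaton a start state, and call two automata equivalent if their start states have the same behavior.

\subsection{Automata to Expressions}

\begin{lemmarep}
\label{lem:iterative}
With $a(e)=a\cmp e$, both $\Exp/{\equiv_0}$ and $\Exp/{\equiv}$ are iterative choice algebras. A system with closed parameters has a closed solution.
\end{lemmarep}
\begin{proof}
The choice algebra laws are instances of the axioms. We show by induction on $n$ that equations $x_i=e_i$ ($1\le i\le n$), with no $x_j$ in any $U(e_i)$, have a unique solution up to provable equality. A system takes this form once its states are named by fresh variables.

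Put $g=\fix{x_n}{e_n}$. By the fixpoint rule, a tuple $(d_i)$ satisfies the last equation iff $d_n$ is provably equal to $g[d_i/x_i\mid i<n]$. Solutions therefore correspond bijectively to solutions of $x_i=e_i[g/x_n]$ ($i<n$). Since $x_n\notin U(e_i)$, we have $U(e_i[g/x_n])=U(e_i)$, and the induction hypothesis applies. The construction introduces no new free variables.
\end{proof}

\subsection{Expressions to Automata}

We assign to each expression $e$ a system and a convex \emph{initial polynomial} $P_e$. The states are the occurrences of letters in $e$. The parameters are $\skp$ and the free variables of $e$.
\begin{itemize}
\item For $t\in\Var\cup\{\skp\}$, put $P_t=t$. Put $P_\fail=1$.
\item The letter $a$ has one state $s$, with $P_a=a\cdot s$ and $P_s=\skp$.
\item For $e\oplus_rf$ and $e\amp f$, take the disjoint union of the two systems, with initial polynomial $rP_e+(1-r)P_f$ and $P_eP_f$, respectively.
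\item For $e\cmp f$, take the disjoint union, and substitute $P_f$ for $\skp$ in $P_e$ and in the polynomials of the states of $e$. The initial polynomial is the modified $P_e$.
\item For $\fix xe$, keep $P_e$ and substitute it for $x$ in every $P_s$.
\end{itemize}
By induction, every parameter occurring in $P_e$ lies in $U(e)$. In particular, $x$ does not occur in $P_e$ in the last clause.

\begin{lemmarep}
\label{lem:expand}
For each $e$ there are expressions $L(s)$, with free variables among those of $e$, such that $e\equiv_0P_e(\id,L)$ and $L(s)\equiv_0P_s(\id,L)$ for all states $s$.
\end{lemmarep}
\begin{proof}
Use induction on $e$. For a letter, take $L(s)=\skp$. The other atoms and the operators $\oplus_r,\amp$ are immediate.

For $e\cmp f$, replace $L(s)$ by $L(s)\cmp f$ for the states of $e$. This is well formed because $L(s)$ is closed. Compose each equation for $e$ with $f$ on the right. By right distributivity, associativity, and the laws for $\skp\cmp f$ and $\fail\cmp f$, this replaces $\skp$ by $f$ and $a\cmp L(s)$ by $a\cmp(L(s)\cmp f)$. Now expand $f$ by its initial polynomial.

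For $g=\fix xe$, put $L'(s)=L(s)[g/x]$ and substitute $g$ for $x$ in the equations for $e$. Since $x$ does not occur in $P_e$, we obtain $g\equiv_0e[g/x]\equiv_0P_e(\id,L')$. Use this to eliminate the parameter $g$ from the remaining equations.
\end{proof}

By soundness, $\sem e\rho=P_e(\rho,L)$, where $\rho$ is extended by $\skp\mapsto z$ and $L$ is the solution in $\DD$. More generally, for an iterative algebra $A$ and $\eta:\Var\cup\{\skp\}\to A$, define $\val e\eta=P_e(\eta,L)$, where $L$ is the solution in $A$.

\begin{lemmarep}
\label{lem:model}
The map $e\mapsto\val e\eta$ preserves $\oplus_r$ and $\amp$. If $e\equiv_0f$, then $\val e\eta=\val f\eta$ for all $\eta$.
\end{lemmarep}
\begin{proof}
The first claim follows from the construction, as do
\[
\val a\eta=a(\eta(\skp)),\qquad\val{e\cmp f}\eta=\val e\eta[\val f\eta/\skp].
\]
The solutions of the system for $\fix xe$ correspond bijectively to the pairs $(m,L)$ such that $L$ solves the system for $e$ at $\eta[m/x]$ and $m=P_e(\eta,L)$. Thus $\val{\fix xe}\eta$ is the unique $m$ with $m=\val e\eta[m/x]$. From these clauses, structural induction gives $\val{e[d/x]}\eta=\val e\eta[\val d\eta/x]$. The case of composition uses the fact that its left operand is closed.

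It follows that equality for all $\eta$ is preserved by congruence, substitution, and both directions of the fixpoint rule. The equational axioms are immediate from the clauses, except for $e\cmp\fail=\fail$. For that one, note that $e$ is closed, so the constant map $\fail$ solves its system when $\skp$ has value $\fail$.
\end{proof}

\section{A Kleene Theorem Modulo the Axioms}
\label{sec:kleene}

\subsection{Signed Recurrences}

Let $\TT=\Exp/{\equiv}$. We use Stone's theorem \cite{Stone,CF}: a set with operations $\oplus_r$ satisfying the four axioms in the upper left of Table~\ref{tab:axioms} and the first law of \eqref{eq:cancel} is isomorphic to a convex subset of a real vector space.

Add a coordinate equal to $1$ and take the linear span. Then $\TT$ is a convex spanning subset of a vector space $\RR$, on which a linear functional $\mass$ takes the value $1$. Affine maps on $\TT$ extend uniquely to linear maps on $\RR$. Therefore $\amp$ extends to a product making $\RR$ a commutative $\R$-algebra, each $a$ extends to an endomorphism, and $\mass$ is multiplicative.

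Every element of $\RR$ is a difference of nonnegative multiples of elements of $\TT$. An element of mass $0$ thus has the form $c(p-q)$ with $c\ge0$ and $p,q\in\TT$. The second law of \eqref{eq:cancel} now gives
\begin{align}
v\in\TT,\quad\mass(d)=0,\quad vd=0\quad\Rightarrow\quad d=0.\label{eq:nzd}
\end{align}

The next lemma is the main step. It places no restriction on the sign or size of the coefficients.

\begin{lemma}
\label{lem:signed}
Suppose $d_1,\ldots,d_n\in\RR$ have mass $0$ and satisfy
\[
d_i=\sum_{a\in\Sigma}\sum_{j=1}^nC_{iaj}\,a(d_j),\qquad C_{iaj}\in\RR.
\]
Then $d_1=\cdots=d_n=0$.
\end{lemma}
\begin{proof}
Add the elements $-d_j$ to the list and split each coefficient into a difference. We may then assume that every $C_{iaj}$ is a nonnegative multiple of an element of $\TT$. Scaling all the $d_i$ by one small positive constant and using convexity, we may also assume $d_i=p_i-q_i$ with $p_i,q_i\in\TT$. Put $m_i=\sum_{a,j}\mass(C_{iaj})$ and choose an integer $N\ge\max(1,2m_1,\ldots,2m_n)$.

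Introduce unknowns $v,w_1,\ldots,w_n$ and the abbreviations
\begin{gather*}
u_j=\half w_j+\half vq_j,\qquad u'_j=\half w_j+\half vp_j,\qquad
g_j=\frac1N\sum_{l=0}^{N-1}u_j^l\,(u_j')^{N-1-l},\\
y_{aj}=a(vg_j),\qquad\hat y_{aj}=\prod_{(b,l)\ne(a,j)}y_{bl}.
\end{gather*}
Consider the equations
\begin{align}
v=\prod_{a,j}y_{aj},\qquad
w_i=\frac2N\sum_{a,j}C_{iaj}\,\hat y_{aj}\,a(u_j)^N+\Bigl(1-\frac{2m_i}N\Bigr).\label{eq:aux}
\end{align}
Each right-hand side is a convex polynomial in parameters from $\TT$ and the elements $a(v)$, $a(w_j)$. By Lemma~\ref{lem:iterative}, there is a solution in $\TT$. Fix it, so that all the abbreviations now denote elements of $\TT$.

With these elements as parameters, form a second system $x_i=F_i(x)$, where
\[
F_i(x)=\frac1N\sum_{a,j}C_{iaj}\,\hat y_{aj}\,a(x_j)^N+\Bigl(\frac12-\frac{m_i}N\Bigr)+\frac12vq_i.
\]
The weights are again nonnegative and sum to $1$. By \eqref{eq:aux}, $F_i(u)=\half w_i+\half vq_i=u_i$, so $u$ is a solution.

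We claim that $u'$ is also a solution. We have $u_j'-u_j=\half vd_j$, and hence $(u'_j)^N-u_j^N=\frac N2vg_jd_j$. Since $\hat y_{aj}y_{aj}=v$,
\[
F_i(u')-F_i(u)=\frac12\sum_{a,j}C_{iaj}\,\hat y_{aj}\,y_{aj}\,a(d_j)
=\frac12v\sum_{a,j}C_{iaj}\,a(d_j)=\frac12vd_i=u_i'-u_i.
\]
This proves the claim. Uniqueness of solutions gives $u=u'$, that is, $vd_i=0$. By \eqref{eq:nzd}, $d_i=0$.
\end{proof}

\subsection{An Invariant Ideal}

Fix a system with $n$ states $S$ and parameters $T$. Let $\del:\R[S]\to\R[T,\Sigma\cdot S]$ be the algebra homomorphism $s\mapsto P_s$. For $g\in\R[S]$, let $a\cdot g$ be $g$ with each $s$ renamed $a\cdot s$. For an ideal $I\subseteq\R[S]$, let $\Sigma\cdot I$ be the ideal generated by all $a\cdot g$ with $a\in\Sigma$ and $g\in I$.

Let $B$ be the real polynomial ring in indeterminates $t_w$ for $t\in T$ and $w\in\Sigma^*$. A letter $a$ acts on $B$ by $t_w\mapsto t_{aw}$. Define homomorphisms $\phi_k:\R[S]\to B$ and $\psi_k:\R[T,\Sigma\cdot S]\to B$ by
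\[
\phi_0(s)=1,\qquad\psi_k(t)=t_\eps,\qquad\psi_k(a\cdot s)=a(\phi_k(s)),\qquad\phi_{k+1}=\psi_k\circ\del.
\]

\begin{lemma}
\label{lem:ideal}
The ideal $I=\ker\phi_n$ satisfies $\ker\psi_n=\Sigma\cdot I$ and $\del(I)\subseteq\Sigma\cdot I$.
\end{lemma}
\begin{proof}
Let $I_k=\ker\phi_k$. The rings $\R[t_\eps\mid t\in T]$ and $a(B)$, $a\in\Sigma$, use disjoint sets of indeterminates. So $\psi_k$ is the tensor product of an isomorphism with one copy of $\phi_k$ for each letter. Over a field, a tensor product of injections is injective. Hence $\ker\psi_k=\Sigma\cdot I_k$, and
\begin{align}
I_{k+1}=\del^{-1}(\Sigma\cdot I_k).\label{eq:chain}
\end{align}

Each $P_s$ takes the value $1$ when all its arguments are $1$. By induction, $\phi_k$ is therefore obtained from $\phi_{k+1}$ by setting $t_w=1$ for $|w|\ge k$. Thus $I_0\supseteq I_1\supseteq\cdots$. These ideals are prime, because $B$ is a domain. As $\R[S]$ has Krull dimension $n$, we have $I_k=I_{k+1}$ for some $k\le n$. By \eqref{eq:chain} the chain is constant from there on, so $I_n=\del^{-1}(\Sigma\cdot I_n)$.
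\end{proof}

\subsection{Completeness}

\begin{theorem}
\label{thm:complete}
Let $e$ and $f$ be expressions with $n$ occurrences of letters in total. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $e\equiv f$;
\item $e=f$ is valid;
\item for every $\rho$, the measures $\sem e\rho$ and $\sem f\rho$ give the same joint distribution to the multiplicities of the strings of length at most $n$.
\end{enumerate}
Consequently, the translations of \S\ref{sec:systems} induce mutually inverse bijections between closed expressions modulo $\equiv$ and automata modulo equivalence.
\end{theorem}
\begin{proof}
Soundness gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). Take the disjoint union of the systems of $e$ and $f$, which has $n$ states, and put $\Delta=P_e-P_f$.

We first show that $\psi_n(\Delta)=0$. Enumerate the parameters as $t^0=\skp,t^1,t^2,\ldots$, choose an integer $D\ge2$ exceeding the degree of $\psi_n(\Delta)$, and let $\rho(t^i)=z^{D^i}$. Let $\kappa$ be the substitution $(t^i)_w\mapsto z_w^{D^i}$, and let $L$ be the solution in $\DD$. Induction on $k$ gives $L(s)^{(k)}=\kappa(\phi_k(s))$. Therefore
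\[
\kappa(\psi_n(\Delta))=(\sem e\rho)^{(n+1)}-(\sem f\rho)^{(n+1)}=0.
\]
By uniqueness of base-$D$ expansions, $\kappa$ sends distinct monomials of degree less than $D$ to distinct monomials. So $\psi_n(\Delta)=0$, and Lemma~\ref{lem:ideal} gives $\Delta\in\Sigma\cdot I$.

Now let $h:\R[S]\to\RR$ be the homomorphism sending each state to the class of its expression from Lemma~\ref{lem:expand}. Let $h':\R[T,\Sigma\cdot S]\to\RR$ send each parameter to its own class and $a\cdot s$ to $a(h(s))$. That lemma says that $h=h'\circ\del$ and that $h'(\Delta)=e-f$ in $\RR$.

By the Hilbert basis theorem, $I$ has finitely many generators $g_i$. By Lemma~\ref{lem:ideal}, $\del(g_i)=\sum_{a,j}c_{iaj}\,(a\cdot g_j)$ for some polynomials $c_{iaj}$. Applying $h'$, we obtain
\[
h(g_i)=\sum_{a,j}h'(c_{iaj})\,a(h(g_j)).
\]
Moreover, $\mass(h(g_i))=\phi_0(g_i)=0$, since $I\subseteq\ker\phi_0$. By Lemma~\ref{lem:signed}, $h(g_i)=0$ for all $i$. Thus $h'$ vanishes on $\Sigma\cdot I$. In particular $h'(\Delta)=0$, which is (i).

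For the last statement, a closed expression $e$ yields an automaton by adding a start state with polynomial $P_e$. An automaton yields a closed expression by Lemma~\ref{lem:iterative}. Both translations preserve behavior, and by (i)$\Leftrightarrow$(ii), expressions with the same behavior are provably equal.
\end{proof}

The length in (iii) is optimal: $a\cmp\cdots\cmp a$, with $n$ letters, agrees with $\fail$ on all shorter strings.

\begin{theorem}
\label{thm:pspace}
For expressions with rational probabilities written in binary, validity of $e=f$, and hence provability of $e\equiv f$, is decidable in PSPACE.
\end{theorem}
\begin{proof}
By the preceding proof, $e=f$ is valid iff $\psi_n(\Delta)=0$. If the substitutions of \S\ref{sec:systems} are implemented by sharing, then $P_e$, $P_f$, and all the $P_s$ are computed by one arithmetic circuit of polynomial size. So $\psi_n(\Delta)$ has a circuit of polynomial depth and fan-in two. Its degree is at most exponential, and clearing denominators gives integer coefficients of at most exponential bit length.

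If $\psi_n(\Delta)\ne0$, there is therefore a prime $\pi$ of polynomial bit length that exceeds the degree, divides no denominator, and leaves the polynomial nonzero modulo $\pi$. The polynomial then has a nonzero value over $\mathbb F_\pi$. Guess $\pi$ and evaluate by a depth-first traversal of the tree of strings of length at most $n$, guessing the values $t_w$ at node $w$. At each level we store at most $|\Sigma|$ vectors of $n$ field elements. Thus invalidity is in nondeterministic polynomial space, and Savitch's theorem applies.
\end{proof}

\section{Incompleteness Without Cancellation}
\label{sec:incomplete}

Renaming every letter to $a$ turns derivations into derivations. It therefore suffices to treat $\Sigma=\{a\}$, which we assume in this section. A multiset is now a sequence $(\alpha_0,\alpha_1,\ldots)$, where $\alpha_i$ is the multiplicity of $a^i$. We call $i$ a \emph{position}. A finite sequence stands for the multiset obtained by padding it with zeros, and a measure has an \emph{atom} there if it gives that multiset positive mass.

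\subsection{A Valid Equation}
\label{sec:equation}

Let $\KK\subseteq\MM$ consist of the nonnegative multiples of behaviors of closed expressions. It is closed under sums, products, and $a$. We work with linear operators on $\MM$, composed by juxtaposition, and identify a measure with multiplication by that measure.

Put $\sigma=a\circ a$. If $\oG=rg\sigma$, where $0<r<1$ and $g\in\KK\cap\DD$, then $\oG^*=\sum_{i\ge0}\oG^i$ converges in total variation. It preserves $\KK$: if $g=\sem{e_1}$ and $\mu=\sem{e_2}$, then
\[
(1-r)\,\oG^*\mu=\sem{\fix x{(e_1\amp(a\cmp(a\cmp x)))\oplus_re_2}}.
\]
Let $p,q\in\KK\cap\DD$ be the solutions of
\[
p=\half z^2+\half\sigma(p),\qquad q=\half z+\half\sigma(q).
\]
These describe agents that wait for a geometric number of double steps and then output two copies and one copy, respectively. Define
\[
\oA=\half\sigma,\quad\oP=p\oA,\quad\oQ=q\oA,\quad\oZ=z\oA,\quad\oJ=za,\quad\oH=\oQ^*\oQ\oP^*.
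\]
Write $\bar\oG=\half\oG$. For $c\in\{z,z^2\}$, put
\[
\oC_c=c\bar\oA\oP^*\oZ\oQ^*+\bar\oA\bar\oP^*c\bar\oP\oP^*\oZ\oQ^*+\bar\oA\bar\oP^*c\bar\oZ\oQ^*+\bar\oA\bar\oP^*\bar\oZ\bar\oQ^*c\bar\oQ\oQ^*.
\]
We will use four operators, all of which preserve $\KK$:
\begin{align*}
\oX&=\oH\oZ\oQ^*\oJ, & \oY&=\oP^*\oZ\oH\oJ+\oQ^*\oC_z\oP\oP^*\oJ,\\
\oU&=\oQ^*\oZ\oH\oJ, & \oV&=\oH\oZ\oP^*\oJ+\oQ^*\oC_{z^2}\oQ\oP^*\oJ.
\end{align*}
In the leading terms, an agent traverses two blocks separated by $\oZ$, spawning a copy of $p$ or $q$ at each step. The terms containing $\oC_c$ compensate for spawned agents that output early.

\begin{lemma}
\label{lem:identity}
$\oX+\oY=\oU+\oV$.
\end{lemma}
\begin{proof}
Let $(h,c)$ be $(p,z^2)$ or $(q,z)$. For $\oG\in\{\oA,\oP,\oQ,\oZ\}$, the equation defining $h$ gives the operator identity $h\oG=c\bar\oG+\bar\oG h$. Iterating and summing, we get $h\oG^*=\bar\oG^*c\bar\oG\oG^*+\bar\oG^*h$.

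Put $\oT=\oA\oP^*\oZ\oQ^*$ and $\oT'=\bar\oA\bar\oP^*\bar\oZ\bar\oQ^*$. Moving $h$ through the four factors of $\oT$ gives $h\oT=\oC_c+\oT'h$. Since $pq=qp$,
\begin{align}
p\oT q-q\oT p=\oC_{z^2}q-\oC_zp.\label{eq:swap}
\end{align}
Next put $\oH'=\oQ^*\oP\oP^*$. Both $\oQ^*+\oH'$ and $\oP^*+\oH$ equal $\oQ^*\oP^*$, so $\oQ^*-\oP^*=\oH-\oH'$. The leading terms of $\oX+\oY-\oU-\oV$ therefore sum to
\[
\oH\oZ(\oH-\oH')\oJ+(\oH'-\oH)\oZ\oH\oJ=(\oH'\oZ\oH-\oH\oZ\oH')\oJ=\oQ^*(p\oT q-q\oT p)\oA\oP^*\oJ.
\]
By \eqref{eq:swap}, this is $\oQ^*\oC_{z^2}\oQ\oP^*\oJ-\oQ^*\oC_z\oP\oP^*\oJ$, which cancels the two remaining terms.
\end{proof}

It follows that $(\oX-\oU)^2=(\oV-\oY)^2$, and hence
\begin{align}
(\oX\oX+\oU\oU+\oV\oY+\oY\oV)(1)=(\oX\oU+\oU\oX+\oV\oV+\oY\oY)(1).\label{eq:counter}
\end{align}
Each summand $\oW\oW'(1)$ is a positive multiple of the behavior of a closed expression $e_{\oW\oW'}$. Dividing \eqref{eq:counter} by its total mass gives a valid equation $e_L=e_R$, where each side is a convex combination of four of these expressions with positive weights. We will show that $e_L\not\equiv_0e_R$.

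For $n,m\ge1$ and $K\ge0$, define the \emph{test sequence}
\[
\beta(n,m,K)=0^{2n}\,1\,0^{2m+1}\,K.
\]
Its \emph{index} is $k=K-(n+m+1)$.

\begin{lemma}
\label{lem:atoms}
Let $\oW,\oW'\in\{\oX,\oY,\oU,\oV\}$.
\begin{enumerate}[\upshape(i)]
\item $\oW(1)$ has an atom at $\beta(n,m,K)$ iff the index $k$ satisfies
\[
\oX:\ 0\le k<n,\qquad\oY:\ n\le k<n+m,\qquad\oU:\ 0\le k<m,\qquad\oV:\ m\le k<n+m.
\]
\item $\oW\oW'(1)$ has an atom at the concatenation $\beta\beta'$ of two test sequences iff $\oW(1)$ has an atom at $\beta$ and $\oW'(1)$ has an atom at $\beta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expand the stars. Each resulting term of $\oW$ has the form $\mu\mapsto\nu\cdot a^{2N+1}(\mu)$, where $\nu$ outputs only at even positions. The measure $\nu$ always outputs one copy at $2N$, from $\oJ$, and one at an earlier position, from $\oZ$. If $\nu$ has an atom at $\beta(n,m,K)$, then $N=n+m+1$, the factor $\oZ$ acts at position $2n$, and nothing else outputs before $2N$. This excludes every term coming from $\oC_c$, since its factor $c$ outputs before $2N$.

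In any other term, the two blocks must have lengths $n$ and $m$, and all $n+m$ spawned agents must output at $2N$. This happens with positive probability. If $k$ of them are copies of $p$, the multiplicity at $2N$ is $1+n+m+k$. A block $\oH$ of length $l$ can contain any number of factors $\oP$ from $0$ to $l-1$. The ranges in (i) follow.

For (ii), the factor $a^{2N+1}(\oW'(1))$ outputs only at odd positions. As $\beta$ has odd length, the even positions of $\beta\beta'$ carry exactly $\beta$. So $\nu$ must output $\beta$, which forces $2N+1$ to be the length of $\beta$. Then $\oW'(1)$ must output $\beta'$.
\end{proof}

\subsection{Certificates}
\label{sec:certificates}

We next extract a finite object from a derivation. Let $\mathbf S$ be a universal set of states, built in stages from the empty set. At each stage, take every finite list of convex polynomials in $z$, the existing states, and new symbols $s_1,\ldots,s_n$, one for each polynomial. Adjoin fresh states $s_i$, and let $\del(s_i)$ be the $i$th polynomial. Each state reaches only finitely many others.

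Let $F=\R_{\ge0}[\mathbf S]$. Extend $\del$ to a homomorphism $F\to F[z]$, and let $\del_jf$ be the coefficient of $z^j$ in $\del f$. Reading a state in $\del(s)$ as prefixed by $a$ and solving in $\DD$, we obtain a homomorphism $\sem-:F\to\MM$ with
\[
\sem f=\sum_jz^j\,a(\sem{\del_jf}).
\]
For a finite sequence $\beta=\beta_0\cdots\beta_l$, put $\del_\beta=\del_{\beta_l}\circ\cdots\circ\del_{\beta_0}$. For finite $\gamma$, we then have
\begin{align}
\sem{\del_\beta f}(\{\gamma\})=\sem f(\{\beta\gamma\}).\label{eq:deriv}
\end{align}

Let $E\subseteq F\times F$ be symmetric. An \emph{$E$-step} replaces $h+cMf$ by $h+cMg$, where $(f,g)\in E$, $h\in F$, $c>0$, and $M$ is a monomial. Write $\sim_E$ for connection by a finite chain of steps. This is the congruence generated by $E$. Call $E$ a \emph{certificate} if it is finite and every $(f,g)\in E$ satisfies
\[
\sem f=\sem g\qquad\text{and}\qquad\del_jf\sim_E\del_jg\ \text{ for all }j.
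\]
Write $f\approx g$ if $f\sim_Eg$ for some certificate $E$.

\begin{lemma}
\label{lem:certificate}
One can assign $\hat e\in F$ to each closed expression $e$ so that $\sem{\hat e}=\sem e$, $\widehat{e\oplus_rf}\approx r\hat e+(1-r)\hat f$, and $e\equiv_0f$ implies $\hat e\approx\hat f$.
\end{lemma}
\begin{proof}
A finite union of certificates is a certificate, so $\approx$ is a congruence. If $E$ is a certificate, the homomorphism $F\to(F/{\sim_E})[z]$ induced by $\del$ identifies the pairs in $E$. Hence $\del$ induces a homomorphism $F/{\approx}\to(F/{\approx})[z]$.

This map is surjective, since every convex polynomial is $\del(s)$ for some state $s$. It is also injective. Indeed, suppose $\del_jf\approx\del_jg$ for all $j$. Then $\sem f=\sem g$, and adding $(f,g)$ and $(g,f)$ to the finitely many certificates involved gives a certificate.

Let $A$ consist of the classes of convex polynomials in $F/{\approx}$. It is a choice algebra with $a(f)=\del^{-1}(f)$, where $f$ is regarded as constant in $z$. The map $\sem-:A\to\DD$ is a homomorphism of choice algebras.

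We claim that $A$ is iterative. A family $(f_s)$ solves a system $(P_s)$ with parameter values $\eta$ iff, coefficientwise in $z$,
\begin{align}
\del f_s\approx P_s[\del\eta(t)/t,\ f_{s'}/a\cdot s'].\label{eq:solve}
\end{align}
Such a family exists among the states of $\mathbf S$, by construction. If $(g_s)$ is another, then $\sem{f_s}=\sem{g_s}$ because $\DD$ is iterative. Take the pairs $(f_s,g_s)$ and their reverses, together with certificates for \eqref{eq:solve} for both families. The result is a certificate, so $f_s\approx g_s$. This proves the claim.

Let $\hat e$ represent $\val e\eta\in A$, where $\eta(\skp)=\del^{-1}(z)$. Since $\sem-$ carries solutions to solutions, $\sem{\hat e}=\sem e$. The other assertions follow from Lemma~\ref{lem:model}.
\end{proof}

\subsection{A Pumping Argument}

\begin{lemma}
\label{lem:pump}
Let $S$ be finite and let $\del:\R_{\ge0}[S]\to\R_{\ge0}[S][z]$ be any homomorphism of $\R_{\ge0}$-algebras. Let $\chi$ be a homomorphism from $\R_{\ge0}[S]$ to a finite commutative semiring $B$ that sends positive scalars to $1$. There is $n_0\ge1$ such that, for each $f$, the value
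\[
\sum_K\chi(\del_{\beta(n,m,K)}f)
\]
is the same for all positive multiples $n,m$ of $n_0$.
\end{lemma}
\begin{proof}
Let $B'=B[\xi]/(\xi^2)$. The homomorphisms $\R_{\ge0}[S]\to B'$ that send positive scalars to $1$ form a finite set. Each $b\in B'$ acts on this set by $(\Gamma_b\chi')(f)=\sum_jb^j\chi'(\del_jf)$, where $b^0=1$. The value in question is the coefficient of $\xi$ in
\[
(\Gamma_0^{2n}\,\Gamma_\xi\,\Gamma_0^{2m+1}\,\Gamma_1\chi)(f).
\]
Choose $n_0$ so that $\Gamma_0^{n_0}$ is idempotent.
\end{proof}

\begin{theorem}
\label{thm:incomplete}
Over every nonempty alphabet, the axioms of Table~\ref{tab:axioms} are incomplete: the equation $e_L=e_R$ between closed expressions is valid, but $e_L\not\equiv_0e_R$.
\end{theorem}
\begin{proof}
Suppose $e_L\equiv_0e_R$. Let $f_L$ and $f_R$ be the corresponding convex combinations of the polynomials $\hat e_{\oW\oW'}$. By Lemma~\ref{lem:certificate}, $f_L\sim_Ef_R$ for some certificate $E$. Fix a chain from $f_L$ to $f_R$. For each $\theta=(f,g)\in E$ and each $j$, fix a chain from $\del_jf$ to $\del_jg$, taken empty if both are $0$. Let $S\subseteq\mathbf S$ be a finite set, closed under $\del$, containing every state that occurs in $E$ or in these chains.

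\smallskip\noindent\emph{Records.}
Introduce an indeterminate $t_\theta$ for each $\theta\in E$. The \emph{record} of a chain is the sum of the terms $cMt_\theta$ over its steps. Let $\omega$ be the record of the chain from $f_L$ to $f_R$. Extend $\del$ to the new indeterminates by letting $\del_jt_\theta$ be the record of the chain fixed for $\theta$ and $j$.

Consider one step $h+cMf\to h+cMg$. We have
\[
\del_j(h+cMf)=\del_jh+c\sum_i(\del_{j-i}M)(\del_if).
\]
Rewrite each $\del_if$ to $\del_ig$ by its fixed chain, once for each monomial of $\del_{j-i}M$. This gives a chain ending at $\del_j(h+cMg)$ with record $\del_j(cMt_\theta)$. By induction, for every finite sequence $\beta$ there is a chain from $\del_\beta f_L$ to $\del_\beta f_R$ with record $\del_\beta\omega$. All the polynomials along this chain have the same behavior.

\smallskip\noindent\emph{Three properties.}
Apply Lemma~\ref{lem:pump} to $\R_{\ge0}[S]$ and the Boolean homomorphism that tests whether $\sem f$ has an atom at the empty multiset. Let $n_0$ be the resulting number. Call a measure, or a polynomial with that behavior,
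\begin{itemize}
\item \emph{low} if it has an atom at some $\beta(n_0,n_0,K)$ of index $k<n_0$;
\item \emph{high} if it has an atom at some $\beta(n_0,n_0,K)$ of index $k\ge n_0$;
\item \emph{middle} if it has an atom at $\beta(2n_0,n_0,4n_0+1)$, which has index $n_0$.
\end{itemize}
A polynomial has one of these properties iff one of its monomials does. By \eqref{eq:deriv} and the choice of $n_0$,
\begin{align}
\text{every middle polynomial in $\R_{\ge0}[S]$ is low or high.}\label{eq:middle}
\end{align}
By Lemma~\ref{lem:atoms}(i), our four measures have exactly the following properties:
\[
\oX(1):\text{ low, middle};\qquad\oY(1):\text{ high};\qquad\oU(1):\text{ low};\qquad\oV(1):\text{ high, middle}.
\]
Let $\beta$ be a test sequence. By Lemma~\ref{lem:atoms}(ii) and \eqref{eq:deriv}, $\del_\beta\hat e_{\oW\oW'}$ has the same properties as $\oW'(1)$ if $\oW(1)$ has an atom at $\beta$, and has none otherwise.

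Give $t_{(f,g)}$ the behavior $\sem f$, and call a monomial \emph{mixed} if it is both low and high.

\smallskip\noindent\emph{Unequal blocks force a mixed step.}
Let $\beta=\beta(2n,n,4n+1)$ with $n\ge1$. Of the four measures, exactly $\oX(1)$ and $\oV(1)$ have atoms at $\beta$. So every monomial of $\del_\beta f_L$ with any of the three properties comes from $\del_\beta\hat e_{\oX\oX}$, which is not high, or from $\del_\beta\hat e_{\oV\oY}$, which is not middle. Thus no monomial of $\del_\beta f_L$ is both middle and high.

On the other hand, $\del_\beta\hat e_{\oV\oV}$ is middle and not low. By \eqref{eq:middle}, it has a monomial that is both middle and high, and so does $\del_\beta f_R$.

Take the first step $h+cMf\to h+cMg$ of the chain that produces such a monomial. Then $Mg$ is middle and high, and so is $Mf$, which has the same behavior. A middle monomial of $Mf$ is not high, by the choice of the step, so it is low by \eqref{eq:middle}. Hence $Mf$ is both low and high. Therefore $\del_\beta\omega$ contains a mixed monomial.

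\smallskip\noindent\emph{Equal blocks forbid a mixed step.}
Let $\beta=\beta(n,n,K)$ have index $k$. If $k<n$, neither $\oY(1)$ nor $\oV(1)$ has an atom at $\beta$, so $\del_\beta f_L$ is not high. If $k\ge n$, neither $\oX(1)$ nor $\oU(1)$ has one, so $\del_\beta f_L$ is not low. Every atom of the part rewritten in a step is an atom of $\sem{\del_\beta f_L}$. Therefore $\del_\beta\omega$ contains no mixed monomial.

\smallskip\noindent\emph{The contradiction.}
For a monomial $M$, let $\tau(M)$ be the set of sequences of length $4n_0+3$ at which $\sem M$ has an atom, with all entries capped at $3n_0+1$. The set $\tau(MM')$ is the capped sumset of $\tau(M)$ and $\tau(M')$. So $\tau$ is a homomorphism to a finite commutative monoid, and $\tau(M)$ determines whether $M$ is mixed. The map
\[
\chi(f)=\{\tau(M)\mid M\text{ is a monomial of }f\}
\]
is a homomorphism to the finite semiring of subsets of that monoid.

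Apply Lemma~\ref{lem:pump} to $\chi$, with the indeterminates $t_\theta$ included, and let $n_1$ be the resulting number. The statement that $\del_{\beta(n,m,K)}\omega$ contains a mixed monomial for some $K$ then has the same truth value for $(n,m)=(2n_1,n_1)$ as for $(n,m)=(n_1,n_1)$. We have shown that it is true for the first pair and false for the second.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The axioms of \cite{OMK} suffice to translate between expressions and automata, but not to prove every valid equation. With the cancellation laws they prove all of them, and the Kleene theorem holds modulo provable equality.

Two questions remain. Theorem~\ref{thm:incomplete} shows that the two laws \eqref{eq:cancel} cannot both be dropped, but we have not determined whether one of them alone is enough. The law for $\amp$ is used only in the last line of the proof of Lemma~\ref{lem:signed}. Also, Theorem~\ref{thm:pspace} is only an upper bound. PSPACE-hardness is asserted in \cite{OMK} by comparison with Kleene algebra, but $\amp$ is not idempotent, and we neither use nor prove that assertion.

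\end{document}
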